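\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}

\title{A Schottky-like Relation: \\ Curves of Genus 4 on Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

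\begin{abstract}
We determine which pairs of $(1,3)$-polarized abelian surfaces glue to the Jacobian of a curve. The curves in question are all the curves of genus 4 which lie on an abelian surface. By means of four determinants of theta functions, we attach to each surface a line in $\PP^3$, and we prove that the Schottky relation says that two lines meet. As applications, we obtain equations for the hyperelliptic curves of genus 4 on general abelian surfaces, and we show that a certain gluing of four elliptic curves is a Jacobian exactly when their Hesse parameters lie on the Burkhardt quartic.
\end{abstract}

\maketitle

\section{Introduction}

Deciding which curves lie on an abelian surface is a special case of the {\it Schottky problem}. Indeed, the Jacobian of such a curve is glued from an abelian surface and a complementary abelian variety, and one has to say which gluings are Jacobians. Every curve of genus 2 lies on an abelian surface, and Barth showed that a curve of genus 3 does so if and only if it is bielliptic \cite{Barth}. Genus 4 is the first case in which the curve need not have an automorphism, and also the first in which a general gluing is not a Jacobian. The two pieces are then abelian surfaces with polarizations of type $(1,3)$. Their pairs depend on six parameters, and the curves on five.

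The Schottky form \cite{Igusa} gives a transcendental equation for this hypersurface, but it does not tell how the two surfaces are related. For the gluing of two surfaces along their 2-torsion, Bruin and Kulkarni describe the relation as a polarity between two points of the Igusa quartic \cite{BruKul}. There the curve carries an involution. As far as we know, no such description was available for type $(1,3)$. We give one in this article.

Let $\tau$ be a matrix in the Siegel upper half space $\HH_2$. The abelian surface $B_\tau=\CC^2/(\tau\ZZ^2+\ZZ\times 3\ZZ)$ has a line bundle $L$ of type $(1,3)$, whose sections are spanned by
\[
\vartheta_j(z,\tau)=\sum_{k\in\ZZ^2+(0,j/3)}\exp\left(\pi i\, k\,\tau\,{}^tk+2\pi i\, k\,{}^tz\right),\qquad j\in\ZZ/3\ZZ .
\]
Write $\vartheta=(\vartheta_0,\vartheta_1,\vartheta_2)$. For $\tau,\tau'\in\HH_2$, let $A_{\tau,\tau'}$ be the principally polarized abelian fourfold with the Riemann matrix
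\begin{equation}\label{matrix}
\begin{pmatrix}
\tau_{11}&\tau_{12}&0&\tau_{12}/3\\
\tau_{12}&\tau_{22}&0&\tau_{22}/3\\
0&0&\tau'_{11}&\tau'_{12}/3\\
\tau_{12}/3&\tau_{22}/3&\tau'_{12}/3&(\tau_{22}+\tau'_{22})/9
\end{pmatrix}.
\end{equation}
These are exactly the principally polarized fourfolds which contain an abelian surface of type $(1,3)$ \cite{Debarre,Borowka}. Let $\HH_2^\circ$ be the set of $\tau$ for which the $\vartheta_j$ have no common zero. Outside $\HH_2^\circ$ the surface contains an elliptic curve of degree 1 \cite[Section 10.1]{BirLan}, so that $A_{\tau,\tau'}$ is a product. We leave this case aside.

For $u,\xi\in\CC^3$, we consider the following $3\times 3$ determinants, with rows indexed by $j=0,1,2$:
\begin{equation}\label{dets}
\begin{aligned}
\Phi_0&=\det(1,\ u_j\xi_j,\ u_j^2\xi_j^2), &\qquad \Phi_1&=\det(u_j^2,\ \xi_j,\ u_j\xi_j^2),\\
\Phi_2&=\det(\xi_j^2,\ u_j,\ u_j^2\xi_j), & \Phi_3&=\det(1,\ u_j^3,\ \xi_j^3).
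\end{aligned}
\end{equation}
Put $\Phi=(\Phi_0:\Phi_1:\Phi_2:\Phi_3)$. Exchanging $u$ and $\xi$ changes $\Phi$ by the involution
\[
M(x_0:x_1:x_2:x_3)=(x_0:x_2:x_1:-x_3).
\]
Finally, let $\calL$ be the smooth quadric threefold of the lines in $\PP^3$ whose Pl\"ucker coordinates satisfy $p_{03}+3p_{12}=0$. It is stable under $M$.

\begin{theorem}\label{mainTheorem}
There is a holomorphic map $\tau\mapsto\ell_\tau$ from $\HH_2^\circ$ to $\calL$, with dense image, which has the following properties.
\begin{enumerate}
\item[(i)] If $\xi$ is orthogonal to $\vartheta(z,\tau)$, $\partial_{z_1}\vartheta(z,\tau)$ and $\partial_{z_2}\vartheta(z,\tau)$, then the point $\Phi(\vartheta(z,\tau),\xi)$ lies on $\ell_\tau$ whenever it is defined. For general $\tau$, these points are dense in $\ell_\tau$.
\item[(ii)] For all $\tau,\tau'\in\HH_2^\circ$, the fourfold $A_{\tau,\tau'}$ is the Jacobian of a smooth curve if and only if
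\[
\ell_\tau\cap M\ell_{\tau'}\neq\emptyset .
\]
\item[(iii)] If $\tau$ and $\tau'$ are each general, then $A_{\tau,\tau'}$ is a hyperelliptic Jacobian if and only if $\ell_\tau=M\ell_{\tau'}$. The curve is then the double cover $y^2=P^3+27Q^2$ of this line, where, at the point $(1:m:m':n)$,
\begin{align*}
P&=1-n^2+4m^3+4m'^3-6mm'-3m^2m'^2,\\
Q&=\big(2m^2-m'(1+n+mm')\big)\big(2m'^2-m(1-n+mm')\big).
\end{align*}
\end{enumerate}
\end{theorem}

The word {\it general} is made precise in Definition~\ref{general}. The theorem does not provide equations for the non-hyperelliptic curves.

A general surface of type $(1,3)$ contains a smooth hyperelliptic curve of genus 4, which is unique up to translation. Its existence comes from the enumerative results of \cite{BOPY}, and Bor\'owka and Sankaran constructed it as the zero set of an odd theta function \cite{BorSan}. Smooth hyperelliptic curves on a general abelian surface have genus 2, 3, 4 or 5, and those of genus 3 and 5 are \'etale covers of curves of genus 2 \cite{BorOrt}. Part (iii) supplies equations in the remaining genus.

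Our main tool is the branch curve of the sixfold cover $\vartheta:B_\tau\to\PP^2$, together with its dual curve. The branch curve was computed for special surfaces in \cite{BirLanFam,Casnati}, and these curves are studied for a general surface in \cite{LanSer,CatSer}. We show that, for general $\tau$, the curve of its pointed tangent lines is recovered from $\ell_\tau$ as a preimage under $\Phi$. The idea of writing the theta divisor of a glued variety as a sum of products in order to find its singular points is due to Debarre \cite{Debarre}.

The plan is the following. Section~\ref{background} collects what we need about theta functions of type $(1,3)$, the conormal curve and the glued fourfolds. In Section~\ref{line}, we prove Theorem~\ref{mainTheorem} and turn it into Algorithm~\ref{algo}. In Section~\ref{apply}, we apply it to the moduli of the surfaces, to hyperelliptic curves and to products of four elliptic curves, and we test it on an example.

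\section{Theta Functions of Type $(1,3)$}\label{background}

In this section, we fix the notation and prove some preparatory results. Our general reference for abelian varieties is \cite{BirLan}.

\subsection{Symmetries}

Fix $\tau\in\HH_2^\circ$ and write $B=B_\tau$. The functions $\vartheta_j$ define a morphism $\varphi=\varphi_\tau:B\to\PP^2$. It is finite of degree $L^2=6$. With $\omega=e^{2\pi i/3}$ and $e=(0,1)$, we have
\begin{equation}\label{symm}
\begin{gathered}
\vartheta_j(z+e)=\omega^j\vartheta_j(z),\qquad \vartheta_j(-z)=\vartheta_{-j}(z),\\
\vartheta_j(z+e\tau/3)=\exp\left(-\pi i\tau_{22}/9-2\pi i z_2/3\right)\vartheta_{j+1}(z).
\end{gathered}
\end{equation}
Let $K\simeq(\ZZ/3\ZZ)^2$ be the subgroup of $B$ generated by $e$ and $e\tau/3$. The group $G=K\rtimes\{\pm1\}$ has order 18. It acts on $B$, and it acts compatibly on $\PP^2$ through the permutations of the coordinates and the powers of $\mathrm{diag}(1,\omega,\omega^2)$.

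The ramification divisor $R=R_\tau\in|3L|$ of $\varphi$ is the zero divisor of the Wronskian
\[
\Wr=\det(\vartheta,\ \partial_{z_1}\vartheta,\ \partial_{z_2}\vartheta).
\]
By Equation~\eqref{symm}, the three functions $\Wr$, $\sum\vartheta_j^3$ and $\prod\vartheta_j$ have the same factors of automorphy under $K$. In particular, $R$ descends to a divisor $H=H_\tau$ on $B/K$ with $H^2=6$. The first function is odd. The other two are even, and they are independent because $\varphi$ is surjective. So the three functions form a basis of the sections of $\mathcal{O}(H)$.

Let $z_0=\frac12\big(\epsilon\tau+(\delta_1,3\delta_2)\big)$ be a half period, with $\epsilon,\delta\in\{0,1\}^2$. We call it {\it even} if $\epsilon\cdot\delta$ is even. There are ten even half periods. Put $\psi(v)=\exp(\pi i\,\epsilon\cdot v)\,\vartheta(z_0+v)$. The quasi-periodicity of $\vartheta$ gives
\begin{equation}\label{parity}
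\psi_j(-v)=(-1)^{\epsilon\cdot\delta}\,\psi_{-j}(v).
\end{equation}
Hence $\Wr$ has odd multiplicity at the even half periods and even multiplicity at the other six. The opposite holds for any nonzero combination of $\sum\vartheta_j^3$ and $\prod\vartheta_j$.

\begin{lemma}\label{halfperiod}
Let $z_0$ be an even half period. Then $\psi_1(0)=\psi_2(0)$, and the first derivatives of $\psi$ at $0$ are multiples of $(0,1,-1)$. The ratio $(\psi_0(0):\psi_1(0))$ is not constant as a function of $\tau$.
\end{lemma}

\begin{proof}
The first assertions follow from Equation~\eqref{parity}. Up to a common factor, $\psi_j(0)$ is a sum of the terms $\exp(\pi i\,k\,\tau\,{}^tk)$ over $k\in\ZZ^2+(0,j/3)+\epsilon/2$, with roots of unity as coefficients. Two terms have the same exponent only if their indices agree up to sign. This does not happen inside $\psi_1(0)$, nor between $\psi_0(0)$ and $\psi_1(0)$. Inside $\psi_0(0)$, the terms for $k$ and $-k$ have the same coefficient since $z_0$ is even. So the two series are linearly independent.
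\end{proof}

The next lemma is essentially due to Bor\'owka and Sankaran \cite{BorSan}. We include the proof.

\begin{lemma}\label{smooth}
\begin{enumerate}
\item[(a)] If $B$ has Picard number 1, then $R$ is smooth.
\item[(b)] A smooth hyperelliptic curve in $B/K$ which is algebraically equivalent to $H$ is a translate of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $H^2=6$, the class of $H$ generates the N\'eron--Severi group of $B/K$. So $H$ is reduced and irreducible, of arithmetic genus 4. It has odd multiplicity at ten points of order dividing 2, and $-1$ must fix a branch at each of them. An involution with ten fixed points forces the normalization to have genus at least 4. Therefore $H$ is smooth, and so is its \'etale cover $R$.

(b) Let $\calC$ be such a curve. Its hyperelliptic involution acts as $-1$ on $\Jac(\calC)$, so after a translation it is induced by $-1$ on $B/K$. Then $\calC$ contains ten 2-torsion points. The symmetric line bundles $\mathcal{O}(\calC)$ and $\mathcal{O}(H)$ differ by a 2-torsion element. The polarization has odd degree, so after a further translation by a 2-torsion point we have $\calC\in|H|$. The equation of $\calC$ is even or odd. If it were even, the smooth curve $\calC$ would contain only six 2-torsion points. Hence the equation is $\Wr$.
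\end{proof}

\subsection{The conormal curve}

Let
\[
\Fl=\{(u,\xi)\in\PP^2\times\PP^2\mid u\cdot\xi=0\}
\]
be the variety of flags. The group $G$ acts on $u$ as above and on $\xi$ by the dual action.

\begin{definition}
The {\it conormal curve} of $B_\tau$ is the subscheme $N_\tau$ of $B_\tau\times\PP^2$ defined by
\[
\xi\cdot\vartheta(z)=\xi\cdot\partial_{z_1}\vartheta(z)=\xi\cdot\partial_{z_2}\vartheta(z)=0 .
\]
We denote by $\gamma:N_\tau\to\Fl$ the finite $G$-equivariant map $(z,\xi)\mapsto(\varphi(z),\xi)$.
\end{definition}

The scheme $N_\tau$ projects onto $R$. The fibre is a point where $d\varphi$ has rank 1, and it is a line at the finitely many points where $d\varphi=0$. So $N_\tau$ has dimension 1. As it is locally defined by three equations in a smooth fourfold, the curves $N_\tau$ form a flat family over $\HH_2^\circ$. By definition, the form $\xi\cdot du$ vanishes along $\gamma$.

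\begin{lemma}\label{degree}
If $R$ is smooth, then it is irreducible and $N_\tau\simeq R$. Both $\gamma^*\mathcal{O}(1,0)$ and $\gamma^*\mathcal{O}(0,1)$ have degree 18.
\end{lemma}

\begin{proof}
The divisor $R$ is ample, so it is connected. It would be singular at a point with $d\varphi=0$. So the Wronskian matrix has rank 2 along $R$, and $N_\tau\simeq R$. Let $h$ be the class of a line in $\PP^2$. The curve $N_\tau$ is the zero scheme of a section of a vector bundle which is filtered by three copies of $L\boxtimes\mathcal{O}(1)$. Its class is $(L+h)^3=3L^2h+3Lh^2$, which has degree 18 against both $L$ and $h$.
\end{proof}

\begin{lemma}\label{twoinv}
No flag is fixed by two distinct involutions of $G$.
\end{lemma}

\begin{proof}
Their product is a nontrivial element $k\in K$, which has exactly three fixed points in $\PP^2$. A flag fixed by $k$ consists of one of them and the line joining it to a second one. An involution which fixes this flag fixes all three points. On the other hand, it conjugates $k$ to $k^{-1}$, so it acts on the three eigenvalues by a map $\lambda\mapsto c/\lambda$. This is a transposition, a contradiction.
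\end{proof}

\subsection{Glued fourfolds}

Let $\tau,\tau'\in\HH_2^\circ$ and write $B'=B_{\tau'}$, $A=A_{\tau,\tau'}$. We substitute $(k_1,\,k_2+k_4/3,\,k_3,\,k_4/3)$ for the summation index $k\in\ZZ^4$ of the Riemann theta function of the matrix~\eqref{matrix}. After the corresponding linear change of coordinates, this function becomes
\begin{equation}\label{sumprod}
\vartheta(z,\tau)\cdot\vartheta(z',\tau').
\end{equation}
Thus we have an isogeny $\pi:B\times B'\to A$ of degree 9, with kernel generated by $(e,-e)$ and $(e\tau/3,e\tau'/3)$. The pullback of the symmetric theta divisor $\Theta$ of $A$ is the zero divisor of~\eqref{sumprod}. Both surfaces embed in $A$, and $A/B'=B/K$.

We let $G$ act on $B\times B'$ through $\ker\pi$ and $-1$. Then $(\varphi_\tau,\varphi_{\tau'})$ is equivariant. A point maps to a 2-torsion point of $A$ if and only if it is fixed by an involution of $G$. Let $\gamma':N_{\tau'}\to\Fl$ be the map attached to $\tau'$, followed by the exchange of $u$ and $\xi$.

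\begin{lemma}\label{sing}
The singular scheme of $\pi^{-1}(\Theta)$ is the fibre product $N_\tau\times_{\Fl}N_{\tau'}$ with respect to $\gamma$ and $\gamma'$. In particular, $A$ is indecomposable.
\end{lemma}

\begin{proof}
The vanishing of~\eqref{sumprod} and of its derivatives in $z$ means that $(z,\varphi_{\tau'}(z'))\in N_\tau$. The same holds with the two factors exchanged. Since $\gamma$ and $\gamma'$ are finite, the fibre product has dimension at most 1. The theta divisor of a decomposable fourfold is singular along a surface.
\end{proof}

We use three known facts about principally polarized abelian fourfolds.
\begin{enumerate}
\item[(F1)] The closure of the locus of Jacobians is the zero set of the Schottky form \cite{Igusa}. Its indecomposable points are the Jacobians of smooth curves.
\item[(F2)] If $\Theta$ is singular, then the Schottky form or an even theta constant vanishes \cite{Beauville}.
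\item[(F3)] The theta divisor of a Jacobian has one or two singular points if the curve is not hyperelliptic, and a curve of singular points otherwise. At a singular point which is 2-torsion, the tangent cone is a quadric of rank 3 \cite[Chapter VI]{ACGH}.
\end{enumerate}

Let $\calS\subset\HH_2^\circ\times\HH_2^\circ$ be the set of pairs for which $A_{\tau,\tau'}$ is the Jacobian of a smooth curve. By (F1) and Lemma~\ref{sing}, it is the zero set of one holomorphic function.

\begin{lemma}\label{embed}
\begin{enumerate}
\item[(a)] If $A=\Jac(\calC)$, then $\calC\to A/B'=B/K$ is an embedding, and its image is algebraically equivalent to $H_\tau$.
\item[(b)] The set $\calS$ contains no subset of the form $\{\tau\}\times\HH_2^\circ$ or $\HH_2^\circ\times\{\tau'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For any $\tau,\tau'$, consider the direct image of the class $\Theta^3/6$ in $H_2(B/K,\ZZ)$, seen as an alternating form on $H^1(B/K,\ZZ)$. The principal polarization identifies the latter group with $H_1(B,\ZZ)$, and the form with the polarization of $B$. So this class is primitive, with self-intersection 6. It is the class of $H_\tau$ when $B$ has Picard number 1, hence for all $\tau$ by continuity. Now $\calC$ has class $\Theta^3/6$. Therefore it maps birationally onto a curve of arithmetic genus 4, which must be smooth.

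(b) For fixed $\tau$, every curve which occurs is isomorphic to a member of the net $|H_\tau|$ by (a). So the Jacobians depend on at most two parameters. But $\tau'\mapsto A_{\tau,\tau'}$ has countable fibres. The other case is symmetric.
\end{proof}

Conversely, suppose that a smooth curve $\calC$ of genus 4 lies on an abelian surface. Then $\calC^2=6$, and the dual surface embeds in $\Jac(\calC)$ with type $(1,3)$. So $\calS$ accounts for all such curves.

\section{Computation of the Lines}\label{line}

We now prove Theorem~\ref{mainTheorem}. We first show that $\Phi$ is birationally the quotient of $\Fl$ by $G$. Then we count the zeros which the four determinants are forced to have on the conormal curve. The remaining degree leaves room only for a line.

\subsection{Inverting The Determinants}

The forms $\Phi_i$ of Equation~\eqref{dets} have bidegree $(3,3)$. They are invariant under $K$, and they change sign under a transposition of the coordinates. So the rational map $\Phi:\Fl\dashrightarrow\PP^3$ is $G$-invariant.

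For a flag $(u,\xi)$, put $w_j=u_j\xi_j$. Then $w_0+w_1+w_2=0$, and we write
\[
W(t)=(t-w_0)(t-w_1)(t-w_2)=t^3+at+b .
\]
If the $w_j$ are distinct, there are unique polynomials
\[
U(t)=c_2t^2+c_1t+c_0,\qquad U'(t)=c_2't^2+c_1't+c_0'
\]
with $U(w_j)=u_j^3$ and $U'(w_j)=\xi_j^3$. Let $\Fl^\circ$ be the dense open set on which the $w_j$ are distinct and nonzero and $c_0c_2c_0'c_2'\neq0$. It is stable under $G$ and under the exchange of $u$ and $\xi$.

Replacing $(u,\xi)$ by $(\lambda u,\nu\xi)$ multiplies $c_2$ by $\lambda/\nu^2$ and $c_2'$ by $\nu/\lambda^2$. On $\Fl^\circ$ we always choose representatives with $c_2=c_2'=1$. They are unique up to $(\lambda,\nu)=(\omega^k,\omega^{-k})$, so the $w_j$, $U$ and $U'$ are well defined.

\begin{proposition}\label{quotient}
Write $\Phi=(1:m:m':n)$ on $\Fl^\circ$.
\begin{enumerate}
\item[(a)] The nonempty fibres of $\Phi$ on $\Fl^\circ$ are the $G$-orbits. In particular, $\Phi$ is dominant.
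\item[(b)] We have $16\prod_{j<k}(w_j-w_k)^2=-(P^3+27Q^2)$.
\item[(c)] We have $6\,\xi\cdot du=dn+3(m\,dm'-m'\,dm)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The form $\Phi_0$ is the Vandermonde determinant of the $w_j$. We expand the columns $(u_j^3)$ and $(\xi_j^3)$ in terms of the columns $(1)$, $(w_j)$, $(w_j^2)$. Since $\det(u_j^3,w_j,w_j^2)=u_0u_1u_2\,\Phi_1$, we get
\begin{equation}\label{mmn}
m=\frac{c_0}{u_0u_1u_2},\qquad m'=\frac{c_0'}{\xi_0\xi_1\xi_2},\qquad n=c_1-c_1' .
\end{equation}
The monic quartic $UU'-t^3$ vanishes at the $w_j$. Its constant term is $mm'w_0w_1w_2$, so
\begin{equation}\label{key}
U(t)U'(t)-t^3=W(t)\,(t-mm').
\end{equation}
The coefficient of $t^3$ gives $c_1+c_1'=1-mm'$. Hence
\begin{equation}\label{c1}
c_1=\tfrac12(1+n-mm'),\qquad c_1'=\tfrac12(1-n-mm').
\end{equation}
Write $U=(t+s_1)(t+s_2)$ and $\alpha_i=s_i+mm'$. Evaluating Equation~\eqref{key} at $t=-s_i$, we find
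\begin{equation}\label{alpha}
s_i^3=\alpha_i\prod_j(w_j+s_i).
\end{equation}
The product of these two equations reads $c_0^3=\alpha_1\alpha_2(u_0u_1u_2)^3$. Therefore
\begin{equation}\label{sigma}
\alpha_1\alpha_2=m^3,\qquad \sigma:=\alpha_1+\alpha_2=\tfrac12(1+n+3mm').
\end{equation}
Since $c_0=(\alpha_1-mm')(\alpha_2-mm')$, we obtain the first of the following formulas, and the second one follows by symmetry:
\begin{equation}\label{c0}
c_0=\tfrac m2\big(2m^2-m'(1+n+mm')\big),\qquad c_0'=\tfrac{m'}2\big(2m'^2-m(1-n+mm')\big).
\end{equation}

(a) By Equations~\eqref{c1} and~\eqref{c0}, the point $(m,m',n)$ determines $U$ and $U'$. It then determines $W$ by Equation~\eqref{key}. So the $w_j$ are known up to a permutation. Once they are ordered, the cubes $u_j^3$ and the product $u_0u_1u_2$ are known. This fixes $u$ up to a scalar and a power of $\mathrm{diag}(1,\omega,\omega^2)$. Finally $\xi_j=w_j/u_j$.

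(b) Equation~\eqref{key} gives $a=c_0+c_0'+c_1c_1'=P/4$ and $b=-c_0c_0'/(mm')=-Q/4$. The discriminant of $W$ is $-4a^3-27b^2$.

(c) It is enough to argue locally on the dense set where $s_1\neq s_2$. We use $\sum w_j=0$ and Equation~\eqref{alpha} to compute
\[
\sum_j w_j\,d\log(w_j+s_i)=3\,ds_i-s_i\,d\log\prod_j(w_j+s_i)=s_i\,d\log\alpha_i .
\]
Since $u_j^3=(w_j+s_1)(w_j+s_2)$, the sum over $i=1,2$ is
\[
3\,\xi\cdot du=\sum_i(\alpha_i-mm')\,d\log\alpha_i=d\sigma-3m'\,dm .
\]
It remains to insert the value of $\sigma$ from Equation~\eqref{sigma}.
\end{proof}

\subsection{Products of Two Elliptic Curves}

We need some surfaces whose conormal curves meet $\Fl^\circ$. For $t$ in the upper half plane, the functions
\[
f_j(z,t)=\sum_{k\in\ZZ+j/3}\exp(3\pi i k^2t+6\pi i kz)
\]
embed $E_t=\CC/(\ZZ+t\ZZ)$ as the Hesse cubic $x_0^3+x_1^3+x_2^3=3\mu(t)\,x_0x_1x_2$. The {\it Hesse parameter} $\mu(t)$ takes every value with $\mu^3\neq1$. For
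\[
\tau(t_1,t_2)=3\begin{pmatrix}t_1&t_1\\ t_1&t_1+t_2\end{pmatrix}
\]
we have $\vartheta_j(z)=f_j(z_1/3,t_1)\,f_j((z_2-z_1)/3,t_2)$. A point of a Hesse cubic has at most one vanishing coordinate, so $\tau(t_1,t_2)\in\HH_2^\circ$. Write $\mu_i=\mu(t_i)$.

\begin{lemma}\label{product}
For $\tau=\tau(t_1,t_2)$, the curve $\gamma(N_\tau)$ contains every flag of $\Fl^\circ$ with $m=\mu_1\mu_2$ and $\sigma=\mu_1^3+\mu_2^3$.
\end{lemma}

\begin{proof}
By Equation~\eqref{sigma}, we may assume that $\alpha_i=\mu_i^3$. Equation~\eqref{alpha} allows us to choose $x_j$ with $x_j^3=w_j+s_1$ and $x_0x_1x_2=s_1/\mu_1$. Put $y_j=u_j/x_j$. Then $y_j^3=w_j+s_2$, and $y_0y_1y_2=s_2/\mu_2$ by Equation~\eqref{mmn}. So $x$ and $y$ lie on the Hesse cubics with parameters $\mu_1$ and $\mu_2$.

The tangent line at $x$ has the coefficients $(x_j^3-\mu_1x_0x_1x_2)/x_j=w_j/x_j=\xi_jy_j$. In the same way, the tangent line at $y$ has the coefficients $\xi_jx_j$. Hence $\sum\xi_jx_jy_j$ vanishes at $(x,y)$ together with its derivatives along both cubics.
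\end{proof}

Since $\Phi$ is dominant, such flags exist for $(t_1,t_2)$ in a dense open set.

\subsection{Removing The Base Points}

\begin{definition}\label{general}
We say that $\tau\in\HH_2^\circ$ is {\it general} if $R_\tau$ is smooth and $\gamma(N_\tau)$ meets $\Fl^\circ$.
\end{definition}

The covers $\varphi_\tau$ descend to an algebraic family over the quotient of $\HH_2^\circ$ by a congruence subgroup. There, both conditions are Zariski open, the second one by flatness. Each of them holds somewhere, by Lemmas~\ref{smooth} and~\ref{product}. So the general $\tau$ form the complement of a proper analytic subset.

Let $Z_\tau$ be the reduced divisor on $R_\tau$ formed by the translates under $K$ of the even half periods. It has degree 90, and each of its points is fixed by an involution of $G$.

\begin{proposition}\label{isline}
Let $\tau$ be general.
\begin{enumerate}
\item[(a)] The divisor of common zeros of the four sections $\gamma^*\Phi_i$ on $R_\tau$ is exactly $Z_\tau$. The map $\Phi\circ\gamma$ induces an isomorphism from $R_\tau/G$ onto a line $\ell_\tau\in\calL$.
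\item[(b)] The curve $H_\tau$ is the double cover $y^2=P^3+27Q^2$ of $\ell_\tau$.
\item[(c)] The map $\tau\mapsto\ell_\tau$ is meromorphic on $\HH_2^\circ$. Its image contains a dense Zariski open subset of $\calL$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $(u,\xi)$ be the flag over an even half period. By Lemma~\ref{halfperiod}, we have $u_1=u_2$. Since $d\varphi\neq0$, the same lemma shows that $\xi$ is orthogonal to $(0,1,-1)$, that is $\xi_1=\xi_2$. So each determinant in Equation~\eqref{dets} has two equal rows. By invariance under $K$, the four sections vanish on $Z_\tau$.

They are sections of a line bundle of degree $3\cdot18+3\cdot18=108$ by Lemma~\ref{degree}. Hence $\Phi\circ\gamma$ extends to a morphism $R_\tau\to\PP^3$ for which the pullback of $\mathcal{O}(1)$ has degree at most $108-90=18$. This morphism is not constant by Proposition~\ref{quotient}(a). It factors through $R_\tau\to R_\tau/G$, which has degree 18. So there are no further common zeros, and $R_\tau/G$ maps isomorphically onto a line.

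Since $\xi\cdot du$ vanishes along $\gamma$, the form $dn+3(m\,dm'-m'\,dm)$ vanishes on this line by Proposition~\ref{quotient}(c). This is the equation $p_{03}+3p_{12}=0$.

(b) The function $\prod_{j<k}(w_j-w_k)$ does not vanish on $\Fl^\circ$. It is invariant under $K$ and changes sign under the involutions of $G$. So it generates the function field of $H_\tau=R_\tau/K$ over that of $\ell_\tau$. We conclude by Proposition~\ref{quotient}(b).

(c) The construction is algebraic, so it defines a rational map on the quotient of $\HH_2^\circ$ mentioned above. By (b), the line $\ell_\tau$ determines $H_\tau$, and $B_\tau$ is isogenous to a quotient of $\Jac(H_\tau)$. So only countably many general $\tau$ give the same line. As $\dim\calL=3$, the rational map is dominant.
\end{proof}

\subsection{Intersecting The Lines}

Notice that $\Phi\circ\gamma'$ maps $R_{\tau'}$ onto $M\ell_{\tau'}$. We recall some elementary properties of $\calL$. Incidence of two lines is the vanishing of the nondegenerate bilinear form $\langle\,,\rangle$ on $\CC^5$ which defines the quadric $\calL\subset\PP^4$. The lines of $\calL$ through a point of $\PP^3$ form a pencil. Those which meet a given $\ell\in\calL$ form an irreducible quadric cone with vertex $\ell$. So those which meet two distinct lines of $\calL$ form a curve.

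\begin{lemma}\label{necessary}
If $\tau$ and $\tau'$ are general and $(\tau,\tau')\in\calS$, then $\ell_\tau$ meets $M\ell_{\tau'}$.
\end{lemma}

\begin{proof}
By (F3) and Lemma~\ref{sing}, there are points $z\in R_\tau$ and $z'\in R_{\tau'}$ with $\gamma(z)=\gamma'(z')$. If $\Phi$ is defined at this flag, then its value lies on both lines.

Otherwise $z\in Z_\tau$ and $z'\in Z_{\tau'}$ by Proposition~\ref{isline}(a). Each of these points is fixed by an involution of $G$, and the two involutions coincide by Lemma~\ref{twoinv}. So $\pi(z,z')$ is a singular point of $\Theta$ which is 2-torsion. By (F3), the Hessian of the theta function is degenerate there. In other words, the singular scheme has a nonzero tangent vector. By Lemma~\ref{sing}, this is a pair $(v,v')\neq0$ of tangent vectors to $R_\tau$ and $R_{\tau'}$ with $d\gamma(v)=d\gamma'(v')$.

Trivialize $\mathcal{O}(3,3)$ near the flag. The common zeros at $z$ and $z'$ are simple, so the derivatives of $(\Phi_i\circ\gamma)_i$ at $z$ and of $(\Phi_i\circ\gamma')_i$ at $z'$ are injective. Hence the vector
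\[
\big(d\Phi_i(d\gamma(v))\big)_i=\big(d\Phi_i(d\gamma'(v'))\big)_i
\]
is not zero. It represents the value of $\Phi\circ\gamma$ at $z$ as well as the value of $\Phi\circ\gamma'$ at $z'$.
\end{proof}

Let $\calU$ be the set of general $\tau$ at which $\tau\mapsto\ell_\tau$ is a local isomorphism. It is again the complement of a proper analytic subset.

\begin{lemma}\label{sufficient}
If $\tau,\tau'\in\calU$ and $\ell_\tau$ meets $M\ell_{\tau'}$, then $(\tau,\tau')\in\calS$.
\end{lemma}

\begin{proof}
The incidence condition defines a hypersurface in $\calU\times\calU$. Let $Y$ be one of its components, so that $\dim Y=5$. All but finitely many points of $\ell_\tau$ are images of flags in $\gamma(R_\tau)\cap\Fl^\circ$. The pairs for which $M\ell_{\tau'}$ passes through one of the other points depend on at most $3+1$ parameters. The same holds with $\tau$ and $\tau'$ exchanged.

Hence, on a dense subset of $Y$, a common point of the two lines comes from a flag in $\gamma(R_\tau)\cap\Fl^\circ$ and from a flag in $\gamma'(R_{\tau'})\cap\Fl^\circ$. These flags lie in one $G$-orbit by Proposition~\ref{quotient}(a). Both curves are $G$-stable, so they meet, and $\Theta$ is singular by Lemma~\ref{sing}. By (F2), either $Y\subset\calS$ or a fixed even theta constant of $A_{\tau,\tau'}$ vanishes on $Y$.

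We exclude the second case. There, $\Theta$ is singular at a 2-torsion point. Since $\pi$ has odd degree, this point is $\pi(z_0,z_0')$ for two half periods. They lie on the smooth curves $R_\tau$ and $R_{\tau'}$, so they are even. With the notation of Lemma~\ref{halfperiod}, the vanishing of~\eqref{sumprod} at this point reads
\[
\big(\psi_0(0):\psi_1(0)\big)=\big(-2\psi_1'(0):\psi_0'(0)\big),
\]
where $\psi'$ is attached to $z_0'$. The left side is a nonconstant function of $\tau$ alone, and the right side is a nonconstant function of $\tau'$ alone. So $Y$ is a component of the hypersurface which this equation defines. Near a point lying on no other component, $Y$ contains the product of two level surfaces. Thus every line of a two-dimensional family in $\calL$ meets every line of another such family. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainTheorem}]
We first extend $\ell_\tau$ to $\HH_2^\circ$. Near a point $\tau_0$, we represent it by a holomorphic vector $p(\tau)\in\CC^5$ whose zero set has codimension at least 2. For $\tau'$ in a small ball $V\subset\calU$, we represent $M\ell_{\tau'}$ by a holomorphic vector $p'(\tau')$. The vectors $p'(\tau')$ span $\CC^5$. So the hypersurface $\langle p(\tau),p'(\tau')\rangle=0$ has no component which is a product with $V$. Its points with $\tau\in\calU$ are therefore dense in it, and it lies in $\calS$ by Lemma~\ref{sufficient}. If $p(\tau_0)=0$, then $\calS$ would contain $\{\tau_0\}\times V$, hence $\{\tau_0\}\times\HH_2^\circ$. This contradicts Lemma~\ref{embed}(b). So $\tau\mapsto\ell_\tau$ is holomorphic on $\HH_2^\circ$.

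(i) For general $\tau$, this is Proposition~\ref{isline}(a). By flatness, any point of any $N_\tau$ is a limit of points of general conormal curves. The assertion follows by continuity.

(ii) The set $\calS$ and the incidence locus are hypersurfaces in $\HH_2^\circ\times\HH_2^\circ$. Neither contains a fibre of a projection. For $\calS$ this is Lemma~\ref{embed}(b), and for the incidence locus it follows from Proposition~\ref{isline}(c). So each of them is the closure of its intersection with $\calU\times\calU$. These intersections agree by Lemmas~\ref{necessary} and~\ref{sufficient}.

(iii) If $A_{\tau,\tau'}$ is a hyperelliptic Jacobian, then $\Theta$ has infinitely many singular points. So the irreducible curves $\gamma(R_\tau)$ and $\gamma'(R_{\tau'})$ coincide, and the lines coincide. Conversely, suppose that the lines coincide. Then $A_{\tau,\tau'}$ is a Jacobian by (ii), and the two curves have infinitely many common flags by Proposition~\ref{quotient}(a). So the Jacobian is hyperelliptic by Lemma~\ref{sing} and (F3). The curve is $H_\tau$ by Lemmas~\ref{embed}(a) and~\ref{smooth}(b), and Proposition~\ref{isline}(b) gives its equation.
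\end{proof}

The theorem yields the following test, in which the two surfaces are treated separately until the last step.

\begin{algorithm}[Recognizing Jacobians]\label{algo}
\ \\
{\bf Input:} General $\tau,\tau'\in\HH_2^\circ$.\\
{\bf Output:} A number which vanishes if and only if the matrix~\eqref{matrix} is the Riemann matrix of a curve.
\begin{enumerate}
\item Take a zero $z$ of $\Wr$ outside $Z_\tau$. Set $u=\vartheta(z,\tau)$, and let $\xi$ be a nonzero one of the cross products $u\times\partial_{z_i}\vartheta(z,\tau)$.
\item Evaluate the four determinants~\eqref{dets}. Repeat with a zero in another $G$-orbit, so as to get two vectors $v_1,v_2\in\CC^4$.
\item Do the same for $\tau'$, so as to get $v_1',v_2'$.
\item Return $\det(v_1,v_2,Mv_1',Mv_2')$.
\end{enumerate}
\end{algorithm}

\section{Applying the Criterion}\label{apply}

\subsection{Surfaces and Hyperelliptic Curves from Lines}

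We begin by showing that the passage from a general cover $\varphi_\tau$ to its line loses no information.

\begin{corollary}\label{torelli}
For $\ell$ in a dense Zariski open subset of $\calL$, all the covers $\varphi_\tau:B_\tau\to\PP^2$ with $\tau$ general and $\ell_\tau=\ell$ are isomorphic over $\PP^2$.
\end{corollary}

\begin{proof}
We may assume that $\ell=M\ell_{\tau'}$ with $\tau'$ general. Let $\tau_1,\tau_2$ be general with $\ell_{\tau_1}=\ell_{\tau_2}=\ell$, and put $A_i=A_{\tau_i,\tau'}$. These are hyperelliptic Jacobians. By Lemmas~\ref{embed}(a) and~\ref{smooth}(b), each projection $A_i\to B'/K$ is isomorphic to the natural map $\Jac(H_{\tau'})\to B'/K$. We get an isomorphism $f:A_1\to A_2$ of polarized varieties which maps $B_{\tau_1}$ to $B_{\tau_2}$ and is the identity on $B'$.

Write $f(\Theta_1)=\Theta_2-(r+r')$ with $r\in B_{\tau_2}$ and $r'\in B'$. Restriction to $B'$ shows that the translation by $r'$ preserves the line bundle of $B'$. So $r'\in B'\cap B_{\tau_2}$, and we may assume that $r'=0$. By~\eqref{sumprod}, the coordinates of $\varphi_{\tau_i}(z)$ are the coefficients of the divisor $(\Theta_i-z)|_{B'}$ in the basis $\vartheta_j(z',\tau')$. Hence $\varphi_{\tau_1}(z)=\varphi_{\tau_2}(f(z)+r)$.
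\end{proof}

\begin{remark}
Thus the quadric $\calL$ is a birational model for the moduli of these covers. The branch curve of $\varphi_\tau$ is traced by the point $u$ which the proof of Proposition~\ref{quotient}(a) recovers from a moving point of $\ell_\tau$. The pairs of covers which glue to a Jacobian are birationally parametrized by a point of $\PP^3$ and two lines in its pencil. In particular, they form an irreducible rational fivefold.
\end{remark}

The terms of degree 12 and 11 in $P^3$ are $-27(mm')^6$ and $108(mm')^4(m^3+m'^3)$. Those in $27Q^2$ are their negatives. So we may regard $P^3+27Q^2$ as a form $F$ of degree 10 on $\PP^3$.

\begin{corollary}\label{hyper}
Let $\ell\in\calL$ be any line on which $F$ has ten distinct zeros. Then the curve $y^2=F|_\ell$ of genus 4 embeds in an abelian surface. The smooth hyperelliptic curve of genus 4 on a general abelian surface of type $(1,3)$ is of this form.
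\end{corollary}

\begin{proof}
Every surface of type $(1,3)$ is of the form $B_\tau/K$, since this is the dual of $B_\tau$. So the second assertion follows from Lemma~\ref{smooth}(b) and Proposition~\ref{isline}(b). By Proposition~\ref{isline}(c), the first assertion holds for a dense set of lines. The fourfolds which contain a surface of type $(1,3)$ form a closed subset of the moduli space \cite{Debarre,Borowka}. Hence the Jacobian of $y^2=F|_\ell$ is always some $A_{\tau,\tau'}$. It is indecomposable, so $\tau,\tau'\in\HH_2^\circ$, and Lemma~\ref{embed}(a) applies.
\end{proof}

\subsection{Products of Four Elliptic Curves}

Let $A(t_1,\dots,t_4)$ be the quotient of $E_{t_1}\times\dots\times E_{t_4}$ by the subgroup generated by $(t_1,\dots,t_4)/3$ and by the points $(k_1,\dots,k_4)/3$ with $k_i\in\ZZ$ and $\sum k_i\equiv0\pmod 3$. It has a principal polarization with the theta function $\sum_j\prod_i f_j(z_i,t_i)$, and each $E_{t_i}$ embeds in it with degree 3. It is the fourfold $A_{\tau,\tau'}$ for $\tau=\tau(t_1,t_2)$ and $\tau'=\tau(t_3,t_4)$.

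\begin{corollary}\label{burkhardt}
The fourfold $A(t_1,\dots,t_4)$ is the Jacobian of a smooth curve if and only if the Hesse parameters $\mu_i=\mu(t_i)$ satisfy
\begin{equation}\label{quartic}
\mu_1^3+\mu_2^3+\mu_3^3+\mu_4^3=1+3\mu_1\mu_2\mu_3\mu_4 .
\end{equation}
\end{corollary}

\begin{proof}
We combine Lemma~\ref{product}, Equation~\eqref{sigma} and Theorem~\ref{mainTheorem}(i). For $(t_1,t_2)$ in a dense set, and then for all $(t_1,t_2)$ by continuity, the line $\ell_\tau$ is given by
\[
x_1=\mu_1\mu_2\,x_0,\qquad x_3=(2\mu_1^3+2\mu_2^3-1)\,x_0-3\mu_1\mu_2\,x_2 .
\]
So the line $M\ell_{\tau'}$ is given by
\[
x_2=\mu_3\mu_4\,x_0,\qquad -x_3=(2\mu_3^3+2\mu_4^3-1)\,x_0-3\mu_3\mu_4\,x_1 .
\]
These four equations have a nonzero solution exactly when Equation~\eqref{quartic} holds.
\end{proof}

\begin{remark}
Equation~\eqref{quartic} defines the Burkhardt quartic. This threefold is classically attached to curves of genus 2 with a level 3 structure, where Hesse pencils also occur; see \cite{BruNas}. For other families of completely decomposable Jacobians of genus 4, constructed with involutions, see \cite{Ohashi}.
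\end{remark}

\subsection{An Explicit Computation}

We close with a test of Corollary~\ref{burkhardt} which does not use the lines. Take all the $t_i$ equal to $t$, and write $s=\sqrt{-2}$. Equation~\eqref{quartic} becomes $(\mu-1)^2(3\mu^2+2\mu+1)=0$, so we take $\mu=(-1+s)/3$.

The corollary predicts a curve with an action of the symmetric group $S_4$. Its Jacobian contains the image $E_{t/3}$ of the diagonal and the image $E_{3t}$ of the curve $\{(z,-z,0,0)\}$. Put $\Psi(\alpha)=27\alpha(9\alpha-8)^3/(\alpha-1)$. The classical formulas for 3-isogenies of Hesse cubics give
\[
j(E_{3t})=\Psi(\mu^3)=\frac{3238+269s}{2},\qquad
j(E_{t/3})=\Psi\left(\Big(\frac{\mu+2}{\mu-1}\Big)^3\right)=\frac{366694+2628365s}{32}.
\]

Now consider the $S_4$-invariant canonical curves
\[
X^2+Y^2+Z^2=T^2,\qquad XYZ=c\,T^3,
\]
and put $\kappa=c^{-2}$. The quotient by a transposition is the elliptic curve $v^2=2cx^3+x^2-1$. The quotient by the even sign changes is the elliptic curve $x+y+z=1$, $xyz=c^2$. Their $j$-invariants are
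\[
\frac{16\kappa^2}{\kappa-27}\qquad\text{and}\qquad\frac{\kappa(\kappa-24)^3}{\kappa-27}.
\]
Comparing with the values above gives two equations for the single unknown $\kappa$. Both of them hold exactly for
\[
\kappa=59+16\sqrt{-2}.
\]

\end{document}
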